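# Sharp thresholds for the structure of $k$-cop-win graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prałat proved that, for fixed $k$, almost all $k$-cop-win graphs have a dominating set of size $k$. We show that this holds for all $k\le \log_2 n-\log_2(\ln n\log_2 n)-2-\varepsilon$, and that the constant $2$ is best possible. Beyond this point there is an infinite sequence of phases. In phase $m$, the best $k$-set in a typical $k$-cop-win graph leaves exactly $m$ vertices undominated. We count $k$-cop-win graphs asymptotically in every phase. The results hold in $G(n,p)$ for every fixed $p$, and imply two-point concentration of the cop number. For fixed $k$ we also extend Prałat's theorem down to $p$ of order $\ln n/\sqrt n$, and show that no larger exponent than $1/2$ works for all $k$.

## 1. Introduction

In Cops and Robbers, $k$ cops and then one robber choose vertices of a graph $G$. The two sides move alternately, cops first, and each piece moves along an edge or stays put. The cop number $c(G)$ is the least $k$ for which the cops can force a capture. It is at most the domination number $\gamma(G)$.

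For a vertex set $S$, let $U(S)=V(G)\setminus N[S]$ be the set of vertices not dominated by $S$, and put
$$\delta_k(G)=\min_{|S|=k}|U(S)|.$$
Thus $\delta_k=0$ if and only if $\gamma\le k$. Throughout, $G\sim G(n,p)$ has vertex set $V$, $q=1-p$, $b=1/q$, and $1\le k=k(n)\le n$. We write "a.a.s." for "with probability tending to $1$". Define
$$Q=q^k,\qquad \lambda=nQ,\qquad \theta=\frac{k\ln n}{p\lambda},\qquad \kappa=\log_b\frac{pn}{\ln n\,\log_b n}.$$
The expected number of $k$-sets $S$ with $|U(S)|=m$ is
$$\mu_m=\binom nk\binom{n-k}{m}Q^m(1-Q)^{n-k-m}.$$

### Previous results

Bonato, Kemkes and Prałat [1] proved that almost all cop-win graphs have a universal vertex. Prałat [5] extended this by proving
$$\mathbb P(c\le k)\sim\mathbb P(\gamma\le k)\sim\mu_0\qquad\text{for $p=1/2$ and fixed $k$.}\tag{1}$$
He expected analogous results for other constant $p$ and for $p\to0$. To my knowledge, (1) is the strongest previous result on the number and typical structure of $k$-cop-win graphs.

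For fixed $p$, Wieland and Godbole [6] proved that $\gamma$ is concentrated on two values; Glebov, Liebenau and Szabó [4] extended this to smaller $p$. For the cop number, Bonato, Prałat and Wang [3] proved that a.a.s.
$$\kappa\le c\le\kappa+\log_b(1/p)+2,$$
where the upper bound comes from domination. It is noted in [2] that the exact value of the cop number was unknown even for $p=1/2$.

### New results

**Theorem 1.** Fix $p\in(0,1)$ and $\varepsilon>0$. The following hold uniformly in $k$.

**(a)** If $\theta\le p-\varepsilon$, then $\lambda=\Omega(\ln^2n)$ and, for some $a=a(p,\varepsilon)>0$,
$$\mathbb P(c\le k)=\bigl(1+O(e^{-a\lambda})\bigr)\binom nk(1-q^k)^{n-k}.$$
Given $c\le k$, there is exactly one dominating $k$-set with probability $1-O(e^{-a\lambda})$.

**(b)** Fix $m\ge1$. If $1-q^m+\varepsilon\le\theta\le1-q^{m+1}-\varepsilon$, then $\mathbb P(c\le k)\sim\mu_m$. Given $c\le k$, a.a.s. $\delta_k=m$ and exactly one $k$-set attains this minimum.

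**(c)** If $\theta\ge1+\varepsilon$, then a.a.s. $k$ cops can capture the robber within two moves.

**(d)** If $p+\varepsilon\le\theta\le1/p-\varepsilon$, then $\mathbb P(\gamma\le k\mid c\le k)\to0$.

For $p=1/2$, multiplying the probabilities in (a)–(c) by $2^{\binom n2}$ counts labelled $k$-cop-win graphs. In this case
$$\kappa=\log_2 n-\log_2(\ln n\log_2 n)-1,\qquad \theta=\frac{k}{\log_2n}\,2^{k-\kappa}.$$
So almost all $k$-cop-win graphs have a dominating $k$-set when $k\le\kappa-1-\varepsilon$, and almost none do when $|k-\kappa|\le1-\varepsilon$.

**Corollary 2.** Fix $p\in(0,1)$ and $\varepsilon>0$, and let $\kappa'=\kappa+\log_b(1/p)$. A.a.s.
$$\lceil\kappa-\varepsilon\rceil\le c\le\lceil\kappa+\varepsilon\rceil,\qquad \lceil\kappa'-\varepsilon\rceil\le\gamma\le\lceil\kappa'+\varepsilon\rceil .$$
In particular, if $p=1/2$ and $n\to\infty$ with $\kappa$ bounded away from the integers, then a.a.s. $c=\lceil\kappa\rceil=\gamma-1$.

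The new part of the corollary is the upper bound on $c$. The other bounds are essentially those of [3, 6], and we reprove them.

**Theorem 3.** Let $p=p(n)\in(0,1)$.

**(a)** If $np^2q^k\ge3200\,k^2\ln^2n$, then $\mathbb P(c\le k)=(1+O(n^{-2}))\mu_0$. Given $c\le k$, there is exactly one dominating $k$-set with probability $1-O(n^{-2})$.

**(b)** If $k\ge2$ is fixed and $\ln n/n\ll p\ll n^{-1/2-1/(2k)}$, then $\mathbb P(\gamma\le k\mid c\le k)=O(1/n)$.

Thus for $p=n^{-\alpha}$, the analogue of (1) holds for every fixed $k$ if $0<\alpha<1/2$. It fails for every fixed $k>1/(2\alpha-1)$ if $1/2<\alpha<1$.

We do not determine the asymptotics of $\mathbb P(c\le k)$ when $\theta$ tends to a critical value $1-q^m$ or $1$. We also do not close the gap in Theorem 3 for an individual $k$.

Three ingredients build on earlier ideas. The robber's strategy in Lemma 4 extends that of [5] from one undominated vertex to all of them. Lemma 5 is a variant of the "dangerous vertices" argument of [5]. Lemma 8 is a second moment calculation of the kind used in [4, 6].

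## 2. Preliminaries

Put $\Lambda=\lambda/(1-Q)$, so that $\lambda\le\Lambda\le\lambda/p$. Then
$$\mu_m\le\mu_0\frac{\Lambda^m}{m!},\qquad \mu_0\ge(1-Q)^n\ge e^{-\Lambda}.\tag{2}$$

For fixed $p$ we have
$$\theta=O(1)\ \Longrightarrow\ k=O(\ln n),\quad\lambda=\Omega(\ln^2n).\tag{3}$$
Indeed, $\lambda=k\ln n/(p\theta)\ge1$ for large $n$, so $k\le\log_bn$. If $k\le\frac12\log_bn$, then $\lambda\ge\sqrt n$. Otherwise $\lambda=\Omega(k\ln n)=\Omega(\ln^2n)$.

If $\theta$ is also bounded away from zero, then $\lambda=O(\ln^2 n)$. Hence, for fixed $m\ge1$,
$$\theta=\Theta(1)\ \Longrightarrow\ \lambda=\Theta(\ln^2n),\quad k\sim\log_bn,\quad \mu_m/\mu_{m-1}\sim\lambda/m\to\infty.\tag{4}$$

**The planted model.** Fix disjoint sets $S=\{s_1,\dots,s_k\}$ and $M$ with $|M|=m$, and let
$$\mathbb P_m=\mathbb P(\,\cdot\mid U(S)=M).$$
Under $\mathbb P_m$ there are no edges between $S$ and $M$. Each $w\notin S\cup M$ has a $p$-random neighbourhood in $S$, conditioned to be nonempty. Every other pair is an edge with probability $p$. All these choices are independent.

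Let $\mathcal D_m$ be the event that $\delta_k=m$ and exactly one $k$-set attains the minimum. Summing over $(S,M)$ gives
$$\mathbb P(c\le k,\ \delta_k=m)\le\mu_m\,\mathbb P_m(c\le k,\ \delta_k=m),\tag{5}$$
$$\mathbb P(c\le k,\ \mathcal D_m)=\mu_m\,\mathbb P_m(c\le k,\ \mathcal D_m).\tag{6}$$

## 3. The robber in the planted model

The first lemma holds for all values of the parameters.

**Lemma 4.** Suppose that $\sigma_m:=1-(2k+2m+1)/n>0$. Then

1. for $m\ge1$, $\quad\mathbb P_m(c\le k)\le n2^k\exp\bigl(-p^2\Lambda\,[\sigma_m(1-q^m)-\theta]\bigr)$;
2. for $m\ge0$, $\quad1-\mathbb P_m(\mathcal D_m)\le n^m2^k\exp\bigl(-p\Lambda\,[\sigma_m-p\theta]\bigr)$.

*Proof.* Each bound is trivial if its square bracket is negative, so assume it is not. We first show that, for $x\ge p\theta$,
$$\sum_{|T|=k,\ T\ne S}\exp\bigl(-x\Lambda(1-q^{|T\setminus S|})\bigr)\le2^k\exp\bigl(-p\Lambda(x-p\theta)\bigr).\tag{7}$$
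At most $\binom kjn^j$ sets $T$ have $|T\setminus S|=j$. For $1\le j\le k$ we have $1-q^j\ge p$, and concavity gives $1-q^j\ge(j/k)(1-Q)$. Writing $x=p\theta+(x-p\theta)$, we obtain
$$x\Lambda(1-q^j)\ge j\ln n+p\Lambda(x-p\theta).$$
This proves (7).

Next, if $|T|=k$, $|T\setminus S|=j$ and $w\notin S\cup M\cup T$, then
$$\mathbb P_m(w\in U(T))=\frac{Q(1-q^j)}{1-Q}.\tag{8}$$
These events are independent for different $w$. If $|U(T)|\le m$, at most $m$ of them occur. By a union bound over a set of $m$ exceptional vertices, this has probability at most $n^m\exp(-\sigma_m\Lambda(1-q^j))$. Now (7) gives part 2.

For part 1, let $T\ne S$ be a $k$-set and let $r\notin S\cup T$. Call $w\notin S\cup M\cup T\cup\{r\}$ an *exit* for $(T,r)$ if

- $w\in N(r)\cap U(T)$, and
- in the case $T\cap M=\emptyset$, also $w\in N[M]$.

Given $w\in U(T)$, the remaining requirements hold with probability at least $p(1-q^m)$. This includes the case $r\in M$, where the probability is $p$. Different vertices $w$ are exits independently. By (8), the pair $(T,r)$ has no exit with probability at most
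$$\exp\bigl(-\sigma_m\,p(1-q^m)\Lambda(1-q^{|T\setminus S|})\bigr).$$
By (7), the probability that some pair has no exit is at most the bound in part 1.

Suppose that every pair has an exit. We show that the robber wins. Write $C$ for the set occupied by the cops and $r$ for her position. After each of her moves she maintains the invariant
$$r\in U(C)\setminus S,\qquad\text{and}\qquad r\in N[M]\ \text{ if }\ C\cap M=\emptyset .$$
Let the cops move from $C$ to $C'$. Then $r\notin C'$.

If $C'=S$, no cop came from $M$, because there are no edges between $S$ and $M$. So $r\in N[M]$, and she moves to a vertex of $M=U(S)$.

If $C'\ne S$, extend $C'$ to a $k$-set $T$, adding vertices outside $S\cup M\cup\{r\}$ if necessary. Then $T\ne S$, $r\notin S\cup T$ and $T\cap M=C'\cap M$. She moves to an exit for $(T,r)$.

In both cases the invariant is restored. At the start she chooses a vertex of $M$ if $C=S$. Otherwise she extends $C$ to $T$ in the same way and chooses an exit for any pair $(T,r)$. ∎

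## 4. Graphs with no almost dominating set

For $B\subseteq V$, call a sequence $(A_i,r_i)_{i\le t}$ of $k$-sets and vertices *$B$-fresh* if
$$r_i\notin B\cup A_1\cup\dots\cup A_i\cup\{r_1,\dots,r_{i-1}\}\quad\text{for all }i.$$
Its *support* is $X=B\cup\bigcup_i(A_i\cup\{r_i\})$. A subsequence of a $B$-fresh sequence is $B$-fresh.

**Lemma 5.** If $c(G)\le k$ and $|B|+t(k+1)\le\delta_k(G)$, then there is a $B$-fresh sequence of length $t$, with support $X$, such that $N(r_i)\cap U(A_i)\subseteq X$ for all $i$.

*Proof.* Let $|B'|<\delta_k$. We claim that there are a $k$-set $A$ and a vertex $r\notin A\cup B'$ with $N(r)\cap U(A)\subseteq B'$.

Otherwise the robber survives outside $B'$. She can start in $U(C)\setminus B'$, where $C$ is the cops' initial position. When she is at $r$ and the cops have moved, she extends their position to a $k$-set $A$ avoiding $r$. She then moves into $(N(r)\cap U(A))\setminus B'$. This contradicts $c(G)\le k$.

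Apply the claim successively with $B'=B\cup\bigcup_{j<i}(A_j\cup\{r_j\})$. ∎

We use the following exposure procedure.

**(E)** Fix a $B$-fresh sequence with support $X$. Reveal the edges between $V\setminus X$ and, in turn, $B,A_1,r_1,A_2,r_2,\dots$, skipping pairs already revealed. When the turn of $r_i$ comes, the set $U(A_i)\setminus X$ is determined. The pairs joining $r_i$ to this set are still independent edges of probability $p$. This holds under $\mathbb P$, and also under $\mathbb P_m$ if $B=S$.

**Lemma 6.** Fix $p\in(0,1)$ and $\varepsilon,\xi,K>0$. If $\theta\le1-\varepsilon$ and $n$ is large, then
$$\mathbb P(c\le k,\ \delta_k\ge\xi\lambda)\le e^{-K\lambda}.$$

*Proof.* Choose constant integers $L$ and $D$ with
$$Lp\min(\xi,\varepsilon/2)\ge K+3,\qquad Lq^D\le\varepsilon p/2 .$$
Put $t=L^2$ and $h=t(k+1)$. By (3), both $h$ and $\ln n$ are $o(\lambda)$.

Markov's inequality gives $\mathbb P(\mathrm{Bin}(N,\pi)\le h)\le\exp(xh-N\pi(1-e^{-x}))$ for $x>0$. Letting $x\to\infty$ slowly, we get
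$$\mathbb P(\mathrm{Bin}(N,\pi)\le h)\le e^{-(1-o(1))N\pi}\qquad\text{if }h=o(N\pi).\tag{9}$$

Suppose that $c\le k$ and $\delta_k\ge\xi\lambda$. Lemma 5 gives an $\emptyset$-fresh sequence of length $t$ with
$$\Bigl|\bigcup_i\bigl(N(r_i)\cap U(A_i)\bigr)\Bigr|\le h.\tag{10}$$
Take a maximal set of indices for which $|A_i\setminus A_j|>D$ whenever $i\neq j$. Either it has at least $L$ elements, or the pigeonhole principle applies. In both cases we obtain a subsequence of length $L$, still satisfying (10), of one of two types:

- *clustered:* some $k$-set $A$ satisfies $|A_i\setminus A|\le D$ for all $i$;
- *separated:* $|A_i\setminus A_j|>D$ for all $i\ne j$.

We take a union bound over fresh sequences of length $L$ of each type. Below, $X$ is the support of this shorter sequence, so $|X|\le h$.

*Clustered sequences.* Since $k\ln n=p\theta\lambda\le\lambda$, their number is at most
$$n^k(n+1)^{(2D+1)L}\le e^{(1+o(1))\lambda}.$$
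Fix one. If (10) holds and $\delta_k\ge\xi\lambda$, then each set $U(A_i)\setminus X$ has at least $\xi\lambda-h$ vertices, of which at most $h$ are adjacent to $r_i$. By (E) and (9), this has probability at most $e^{-(1-o(1))Lp\xi\lambda}$. The total contribution is at most $e^{-(K+2-o(1))\lambda}$.

*Separated sequences.* Their number is at most
$$n^{(k+1)L}\le e^{(Lp(1-\varepsilon)+o(1))\lambda}.$$
Fix one, and let $w\notin X$. Each event $\{w\in N(r_i)\cap U(A_i)\}$ has probability $pQ$. Any two of them occur together with probability at most $q^{|A_i\cup A_j|}\le Qq^D$. So their union has probability at least
$$LpQ-L^2Qq^D\ge LpQ(1-\varepsilon/2).$$
These unions are independent for different $w\notin X$. By (9), the probability of (10) is at most $e^{-(Lp(1-\varepsilon/2)-o(1))\lambda}$. The total contribution is at most $e^{-(K+3-o(1))\lambda}$. ∎

**Proposition 7.** Fix $p$, $\varepsilon>0$ and $m\ge0$. If $\theta\le1-q^{m+1}-\varepsilon$, then
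$$\mathbb P(c\le k,\ \delta_k>m)\le e^{-\Omega(\lambda)}\mu_0.$$

*Proof.* Choose $0<\xi\le\varepsilon/6$ with $\xi\ln(e/\xi)\le p^2\varepsilon/4$. By (2) and Lemma 6 with $K=1+1/p$, the case $\delta_k\ge\xi\lambda$ contributes at most $e^{-\lambda}\mu_0$.

For $m<\ell\le\xi\lambda$ and large $n$, we have $\sigma_\ell\ge1-3\xi$. Hence $\sigma_\ell(1-q^\ell)-\theta\ge\varepsilon/2$. Also
$$\sum_{\ell\le\xi\Lambda}\frac{\Lambda^\ell}{\ell!}\le\xi^{-\xi\Lambda}\sum_{\ell\ge0}\frac{(\xi\Lambda)^\ell}{\ell!}=(e/\xi)^{\xi\Lambda}\le e^{p^2\varepsilon\Lambda/4}.$$
By (2), (5) and Lemma 4(1), the cases $\delta_k=\ell$ with $m<\ell\le\xi\lambda$ contribute at most $\mu_0\,n2^ke^{-p^2\varepsilon\Lambda/4}$ in total. Finally, $n2^k=e^{o(\lambda)}$ by (3). ∎

## 5. The cops' strategy

In this section $p$ is fixed and $\nu=\lceil n/\ln^2n\rceil$.

**Lemma 8.** Fix $\eta\in(0,1)$ and let $g=\Theta(\ln n)$. Let $Y,P_1,\dots,P_g$ be disjoint sets with $|P_i|=\nu$ and
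$$|Y|q^g\le(1-\eta)g\ln n.$$
Join each pair in $Y\times\bigcup_iP_i$ independently with probability $p$. With probability $1-O(n^{-\eta/3})$, there are $x_i\in P_i$ such that $\{x_1,\dots,x_g\}$ dominates $Y$.

*Proof.* Let $W$ count such tuples, and put $\rho=q^g=o(1)$. Each tuple dominates $Y$ with probability $(1-\rho)^{|Y|}$.

Two tuples that agree in exactly $i$ coordinates both dominate a given vertex of $Y$ with probability
$$1-2\rho+\rho q^{g-i}=(1-\rho)^2+\rho(q^{g-i}-\rho).$$
By convexity, $q^{g-i}-\rho\le(i/g)(1-\rho)$. So the probability that both dominate $Y$, divided by $(1-\rho)^{2|Y|}$, is at most
$$\exp\Bigl(\frac{|Y|\rho\, i}{g(1-\rho)}\Bigr)\le n^{(1-\eta/2)i}.$$
The proportion of pairs of tuples agreeing in exactly $i$ coordinates is at most $\binom gi\nu^{-i}$. Therefore
$$\frac{\mathbb EW^2}{(\mathbb EW)^2}\le\Bigl(1+\frac{n^{1-\eta/2}}{\nu}\Bigr)^g=1+O(n^{-\eta/3}).$$
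Chebyshev's inequality completes the proof. ∎

**Lemma 9.** Fix $\varepsilon>0$ and suppose that $\theta=O(1)$.

1. If $\theta\ge1+\varepsilon$, then a.a.s. $k$ cops win within two moves.
2. If $m\ge1$ is fixed and $\theta\ge1-q^m+\varepsilon$, then $\mathbb P_m(c\le k)\to1$.
3. If $\theta\ge1/p+\varepsilon$, then a.a.s. $\gamma\le k$.

*Proof.* In all three cases (4) applies. We prove parts 1 and 2 together.

For part 1, work under $\mathbb P$. Set $M=\emptyset$, $Z=V$, $z=1$ and $u=s_1$, and reveal all edges meeting $S$.

For part 2, work under $\mathbb P_m$ and reveal all edges meeting $S\cup M$. Set $Z=N[M]$ and $z=1-q^m$. A.a.s. some vertex outside $S\cup M$ is adjacent to $s_1$ and to every vertex of $M$. Let $u$ be the first such vertex, and reveal its remaining edges.

In both cases put
$$F=S\cup M\cup\{u\},\qquad C_0=\{u,s_2,\dots,s_k\},\qquad R=U(C_0).$$
Only pairs meeting $F$ have been revealed, and $R\cap F=\emptyset$. A.a.s.
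$$|Z\setminus N[u]|=(qz+o(1))n,\qquad |N(s_i)\cap N(u)|\ge p^2n/2\ \ (2\le i\le k),\qquad |R|\le\ln^3n.$$
The first two assertions follow from Chernoff's bound. For the third, $R$ is contained in the set of vertices outside $S\cup M$ with no neighbour in $\{s_2,\dots,s_k\}$. That set has expected size $O(\lambda)=O(\ln^2n)$, so Markov's inequality applies. Condition on an outcome with these properties.

Fix $r\in R$, reveal its remaining edges, and put
$$Y=(N(r)\cap Z)\setminus N[u].$$
This set is disjoint from $F$, because $M\cup\{s_1,u\}\subseteq N[u]$ and $s_2,\dots,s_k\notin N(r)$. By Chernoff's bound, with probability $1-o(1/n)$,
$$|Y|=(pqz+o(1))n,\qquad |N(s_i)\cap N(u)\cap N(r)|\ge p^3n/4\quad(2\le i\le k).$$
Since $k\nu=o(n)$, we can greedily choose disjoint $\nu$-sets
$$P_i\subseteq\bigl(N(s_i)\cap N(u)\cap N(r)\bigr)\setminus F\qquad(2\le i\le k).$$
They are disjoint from $Y$, and no pair between them and $Y$ has been revealed. Moreover,
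$$|Y|q^{k-1}=(1+o(1))pz\lambda=(z/\theta+o(1))(k-1)\ln n,\qquad z/\theta\le\frac1{1+\varepsilon}.$$
Apply Lemma 8 with $g=k-1$. With probability $1-n^{-\Omega(1)}$, some $x_i\in P_i$ $(2\le i\le k)$ together dominate $Y$. As $x_2$ is adjacent to $r$, the set $\{u,x_2,\dots,x_k\}$ then dominates $N[r]\cap Z$. Since $|R|\le\ln^3n$, a union bound shows that a.a.s. such vertices exist for every $r\in R$.

The cops start on $C_0$. The robber must start at some $r\in R$, or she is caught at once. The cop on $u$ stays, and the cop on $s_i$ moves to $x_i$ for each $i\ge2$. The robber is now caught on the next move unless she ends her turn outside $Z$. In part 1 this is impossible.

In part 2, she ends her turn outside $N[M]$. The cops then move to $S$, using the edges $us_1$ and $x_is_i$. She cannot reach $M=U(S)$ in one step, so they catch her on the following move.

For part 3, fix a vertex $u$ and reveal its edges. Put $Y=V\setminus N[u]$. A.a.s. $N(u)$ contains $k-1$ disjoint $\nu$-sets, and
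$$|Y|q^{k-1}\sim\lambda\le \frac{k\ln n}{1+p\varepsilon}.$$
Lemma 8 gives $k-1$ vertices that, together with $u$, dominate $G$. ∎

## 6. Proofs of Theorem 1 and Corollary 2

*Proof of Theorem 1.* For fixed $m\ge0$ and $\theta\le1/p-\varepsilon$, Lemma 4(2) and (3) give
$$\mathbb P_m(\mathcal D_m)\ge1-e^{-\Omega(\lambda)}.\tag{11}$$

(a) The bound on $\lambda$ is (3). The event $\mathcal D_0$ implies $c\le k$. By (6), (11) and Proposition 7 with $m=0$,
$$(1-e^{-\Omega(\lambda)})\mu_0\le\mathbb P(\mathcal D_0)\le\mathbb P(c\le k)\le(1+e^{-\Omega(\lambda)})\mu_0.$$
Both assertions follow.

(b) Use (6), (11) and Lemma 9(2) for the lower bound, and Proposition 7 for the upper bound:
$$(1-o(1))\mu_m\le\mathbb P(c\le k,\ \mathcal D_m)\le\mathbb P(c\le k)\le\sum_{\ell=0}^m\mu_\ell+o(\mu_0).$$
By (4), the right side is $(1+o(1))\mu_m$.

(c) The parameter $\theta$ is $o(1)$ at $k=1$. Increasing $k$ by one multiplies it by a factor between $1$ and $2/q$. So the least $k$ with $\theta\ge1+\varepsilon$ has $\theta=O(1)$, and Lemma 9(1) applies to it. Additional cops do no harm.

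(d) By (6), (11) and Lemma 9(2) with $m=1$, we have $\mathbb P(c\le k)\ge(1-o(1))\mu_1$. By (4), $\mathbb P(\gamma\le k)\le\mu_0=o(\mu_1)$. ∎

*Proof of Corollary 2.* If $k=\kappa+O(1)$, then $\theta\sim b^{k-\kappa}$ and $p\theta\sim b^{k-\kappa'}$. The upper bounds follow from Lemma 9(1) and Lemma 9(3).

For these $k$ and fixed $\ell$, (2) and (4) give
$$\mu_\ell\le\exp\bigl(-(1-p\theta-o(1))\lambda\bigr).$$
At $k=\lceil\kappa'-\varepsilon\rceil-1$, this shows that $\mathbb P(\gamma\le k)\le\mu_0\to0$.

At $k=\lceil\kappa-\varepsilon\rceil-1$, we have $\theta\le1-\varepsilon'$ for some constant $\varepsilon'>0$. Choose $m$ with $q^{m+1}\le\varepsilon'/2$. Proposition 7 gives
$$\mathbb P(c\le k)\le\sum_{\ell\le m}\mu_\ell+o(\mu_0)\to0.$$
Finally, $\kappa'=\kappa+1$ when $p=1/2$. ∎

## 7. Proof of Theorem 3

**(a)** Put $m_0=100k\ln n/p$. Since $1-Q\le kp$, the hypothesis implies
$$p^3\Lambda\ge3200\,k\ln^2n,\qquad\theta=o(p),\qquad k\le m_0\le2\sqrt n,\qquad\Lambda\le n^2.$$
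We claim that, for large $n$ and all $1\le m\le n-k$,
$$\mathbb P_m(c\le k,\ \delta_k=m)\le n^{-4m}.\tag{12}$$

*Case $m\le m_0$.* Here $\sigma_m=1-o(1)$ and $\theta=o(1-q^m)$. Lemma 4(1) therefore bounds the probability by $n2^ke^{-2H}$, where
$$H=p^2\Lambda(1-q^m)/4.$$
From $1-q^m\ge p$ we get $H\ge800k\ln^2n\ge\ln(n2^k)$. From
$$1-q^m\ge\tfrac12\min(1,pm)\ge\frac{pm}{200k\ln n}$$
we get $H\ge4m\ln n$. Together these give (12).

*Case $m>m_0$.* Put $t=\lfloor m/(8k)\rfloor$. Then $t\ge m/(10k)$ and $k+t(k+1)\le m/2$.

Suppose that $c\le k$ and $\delta_k=m$. Lemma 5 gives an $S$-fresh sequence of length $t$ with support $X$, where $|X|\le m/2$. Each set $U(A_i)\setminus X$ has at least $m/2$ vertices and contains no neighbour of $r_i$. By (E) and a union bound, the $\mathbb P_m$-probability that such a sequence exists is at most
$$\bigl(n^{k+1}e^{-pm/2}\bigr)^t\le n^{-48kt}\le n^{-4m}.$$
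This completes the proof of (12).

Now (2), (5) and (12) give
$$\mathbb P(c\le k)\le\mu_0\Bigl(1+\sum_{m\ge1}n^{-2m}\Bigr)=(1+O(n^{-2}))\mu_0.$$
On the other hand, (6) and Lemma 4(2) give
$$\mathbb P(c\le k)\ge\mathbb P(\mathcal D_0)\ge\bigl(1-2^ke^{-p\Lambda/2}\bigr)\mu_0=(1-O(n^{-2}))\mu_0.$$

**(b)** Work under $\mathbb P_1$, with $M=\{v\}$. Each vertex outside $S\cup\{v\}$ is adjacent to a given $s_i$ with probability $p/(1-Q)\ge1/k$. Consider the following events.

1. For every $i$ and every $y\notin S$, the vertices $s_i$ and $y$ have a common neighbour outside $S$.
2. Every $r\notin S\cup\{v\}$ has at most $k-1$ common neighbours with $v$.
3. The pair $s_1s_2$ is an edge.

The first event fails with probability at most $kn(1-p/k)^{n-k-2}=o(1)$. Since $v$ has no neighbour in $S$, the second fails with probability at most $n^{k+1}p^{2k}=o(1)$. The third has probability $p$ and is independent of the first two. So all three hold with probability $(1-o(1))p$.

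When they hold, $k$ cops win as follows. They start on $v,s_2,\dots,s_k$, which dominate $S\cup N[v]$. So the robber must start at some $r\notin S\cup N[v]$. Write
$$N[r]\cap N[v]=\{y_2,\dots,y_j\},\qquad 1\le j\le k,$$
where $j=1$ means that the set is empty. These vertices lie outside $S$.

For $2\le i\le j$, the cop on $s_i$ moves to a common neighbour of $s_i$ and $y_i$. The cop on $v$ moves to a common neighbour of $v$ and $s_1$. The other cops stay. To avoid capture, the robber must end her turn outside $N[v]$. The cops then move to $S$. She cannot reach $v$, the only undominated vertex, and is caught on the next move.

Finally, $p\Lambda\sim n/k$ and $p\theta\to0$, so Lemma 4(2) gives $1-\mathbb P_1(\mathcal D_1)\le e^{-\Omega(n)}=o(p)$. By (6),
$$\mathbb P(c\le k)\ge(1-o(1))\,p\mu_1=(1-o(1))\frac nk\,\mu_0\ge(1-o(1))\frac nk\,\mathbb P(\gamma\le k).\qquad∎$$

## References

[1] A. Bonato, G. Kemkes and P. Prałat, Almost all cop-win graphs contain a universal vertex, *Discrete Math.* 312 (2012), 1652–1657.

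[2] A. Bonato, X. Pérez-Giménez, P. Prałat and B. Reiniger, The game of Overprescribed Cops and Robbers played on graphs, arXiv:1611.07592.

[3] A. Bonato, P. Prałat and C. Wang, Pursuit-evasion in models of complex networks, *Internet Math.* 4 (2007), 419–436.

[4] R. Glebov, A. Liebenau and T. Szabó, On the concentration of the domination number of the random graph, *SIAM J. Discrete Math.* 29 (2015), 1186–1206.

[5] P. Prałat, Almost all $k$-cop-win graphs contain a dominating set of cardinality $k$, arXiv:1305.1676.

[6] B. Wieland and A. P. Godbole, On the domination number of a random graph, *Electron. J. Combin.* 8 (2001), R37.
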